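\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Mpl}{\mathcal M^+}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bP}{\mathbf P}
\newcommand{\be}{\mathbf e}
\newcommand{\cw}{\curlywedge}
\allowdisplaybreaks

\begin{document}

\title[Superpositions of arbitrarily many operators]{Weighted inequalities between superpositions of arbitrarily many Hardy and Copson operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the inequality
\[
\|w\,T_n\cdots T_1f\|_r\le C\,\|v\,S_1\cdots S_mf\|_p ,
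\]
where $m,n\ge0$ are arbitrary and each $T_j$ and $S_i$ is a weighted Hardy or Copson operator with its own exponent and, optionally, its own Oinarov kernel. All exponents range over $(0,\infty]$, the underlying measure is any $\sigma$-finite Borel measure on an interval, and nothing is assumed about the weights. The best constant is equivalent to an explicit, recursively defined expression. For $m=0$ and operators without kernels, the criterion consists of $n$ conditions, each of the form known from the classical Hardy inequality. The proof exhibits a class of mixed norms that is closed under passage to the optimal domain and to the optimal range of such an operator.
\end{abstract}

\maketitle

\section{Introduction and the main results}

This paper gives necessary and sufficient conditions for weighted inequalities in which any finite number of Hardy and Copson operators are composed, on either side. Its point of departure is the main theorem of Gogatishvili, Mihula, Pick, Tur\v cinov\'a and \"Unver \cite{GMPTU}, which characterizes
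\begin{equation}\label{source}
\bigg(\int_a^b\bigg(\int_t^b\bigg(\int_a^s (u_1f)^{q_1}\bigg)^{\frac{q_2}{q_1}}u_2(s)^{q_2}\,ds\bigg)^{\frac r{q_2}}w(t)^r\,dt\bigg)^{\frac1r}\le C\int_a^bf
\end{equation}
for positive weights, $0<q_1\le1$ and $0<q_2,r<\infty$.

Our setting is as follows. Let $I=(a,b)$, $-\infty\le a<b\le\infty$, carry a $\sigma$-finite Borel measure $\mu$, and let $\|\cdot\|_q$ be the quasinorm of $L^q(\mu)$. By $\Mpl$ we denote the Borel functions $I\to[0,\infty]$, and any of them may serve as a \emph{weight}. We put $0\cdot\infty=0$, $1/0=\infty$, $1/\infty=0$ and $g/h=g\cdot(1/h)$. An \emph{operator of Hardy type} with exponent $q\in(0,\infty]$, weight $u$ and kernel $k\colon I\times I\to[0,\infty)$ is
\[
Tf(x)=\|k(x,\cdot)\,uf\|_q ,
\]
where $k(x,y)=0$ for $y>x$ and, for some $D\ge1$,
\begin{equation}\label{oin}
\max\{k(x,z),k(z,y)\}\le k(x,y)\le D\big(k(x,z)+k(z,y)\big),\qquad y\le z\le x .
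\end{equation}
Every kernel satisfying Oinarov's condition \cite{Oi} is equivalent to such a kernel, namely to $\sup_{y\le y'\le x'\le x}k(x',y')$. The \emph{trivial kernel} $k^0(x,y)=\chi_{(a,x]}(y)$ gives the usual Hardy operator. Operators of \emph{Copson type} are defined by reversing the order of $I$, and for them $k^0(x,y)=\chi_{[x,b)}(y)$. We call operators of either type \emph{elementary}.

Let $T_1,\dots,T_n$ be elementary operators with data $(q_j,u_j,k_j)$, let $S_1,\dots,S_m$ be elementary operators with data $(p_i,v_i,l_i)$, let $v,w$ be weights and let $p,r\in(0,\infty]$. We study the inequality
\begin{equation}\label{main}
\|w\,T_n\cdots T_1f\|_r\le C\,\|v\,S_1\cdots S_mf\|_p,\qquad f\in\Mpl .
\end{equation}
Its best constant $C\in[0,\infty]$ is the supremum of the left-hand side over all $f$ such that $\|v\,S_1\cdots S_mf\|_p\le1$.

Many inequalities are of this form. The exponent $\infty$ gives supremum operators, and counting measure gives inequalities for sequences. Each integration may have its own $\sigma$-finite measure, since all of them have densities with respect to their sum. Cones of monotone functions are covered too. Indeed, $Mf(x)=\|f\chi_{[x,b)}\|_\infty$ is always nonincreasing, and $Mf=f$ a.e.\ if $f$ is nonincreasing. (Then $Mf\le f$, and for rational $c$ the set $E=\{Mf<c<f\}$ is null because $\mu(E\cap[x,b))=0$ for all $x\in E$.) Restricting \eqref{main} to nonincreasing functions therefore amounts to adding the operator $M$ on both sides.

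Earlier work deals with short superpositions. The case $m=0$, $n=2$ was treated by reduction in \cite{GM}, by discretization in \cite{GMPTU,GU1,KP}, again in \cite{MY}, and for sequences in \cite{GKOP}. Prokhorov and Stepanov \cite{PS} allowed an Oinarov kernel and reduced the problem to shorter inequalities together with a condition on the norms of localized operators. Stepanov and Shambilova \cite{SS1,SS2} continued this line for further iterated operators and for monotone functions. A superposition of three operators, the middle one a supremum, appears in \cite{MB}. With operators on both sides, the case $m=n=1$ without kernels was settled for all finite exponents in \cite{GPU} and \cite{GU2}. Embeddings between generalized Lorentz spaces $G\Gamma$ form an instance of $m=n=2$. They were characterized in \cite{GG} when the outer exponent of the domain does not exceed that of the target, and the opposite case was left open there. We know of no earlier explicit criterion for superpositions of arbitrary length. Theorem~B below covers all $m$ and $n$, and with $S_2=T_1=M$ it includes the case left open in \cite{GG}.

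We do not split \eqref{main} into simpler inequalities. Instead we absorb the operators into the norm one at a time, showing that a certain class of mixed norms survives each step. Several ingredients have precedents. Replacing a Hardy operator by a block norm is the technique of \cite{GHS,GE}. The joins of partitions used below generalize the discretizing sequences of quasiconcave functions \cite{GP}, along which two monotone functions both change geometrically. Lemma~\ref{L:block} is an analogue, for our norms, of the shift property of block sequences in Banach space theory \cite{CJT,Ka}.

We begin with $m=0$, where the answer is simplest. For $e,q\in(0,\infty]$ define the exponent $e[q]$ and the function $\kappa_{e,q}$ by
\[
\frac1{e[q]}=\Big(\frac1q-\frac1e\Big)_+,\qquad
\kappa_{e,q}(x)=\begin{cases}1&\text{if $q\le e$,}\\ \mu(\{x\})^{\frac1q-\frac1e}&\text{if $q>e$.}\end{cases}
\]
For a nondecreasing $\Theta\in\Mpl$ and for $g\in\Mpl$, let $U(x)=\big\|\frac{\Theta(x)}{\Theta}\,g\chi_{[x,b)}\big\|_r$. In this formula only, a quotient of two equal values, even of $0$ or $\infty$, is read as $1$. With $s=p[r]$ and $U^0=1$, put
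\[
\cH^+_r(\Theta,g)=\begin{cases}\sup_{x\in I}U(x)&\text{if $p\le r$,}\\[2pt]
\big(\int_IU^{s-r}g^r\,d\mu\big)^{\frac1s}&\text{if $r<p$.}\end{cases}
\]
For a nonincreasing $\Theta$ define $\cH^-_r(\Theta,g)$ in the same way, with $(a,x]$ in place of $[x,b)$. If $0<\Theta<\infty$ and $W=g/\Theta$, then $\cH_r^+(\Theta,g)$ equals
\[
\sup_{x\in I}\Theta(x)\|W\chi_{[x,b)}\|_r\qquad\text{or}\qquad
\bigg(\int_I\bigg(\int_{[x,b)}W^r\,d\mu\bigg)^{\frac sp}W(x)^r\,\Theta(x)^s\,d\mu(x)\bigg)^{\frac1s}.
\]
These are the two expressions that govern the classical Hardy inequality \cite{Mu,SiSt}. Let $\varepsilon_j=+$ if $T_j$ is of Hardy type, and $\varepsilon_j=-$ otherwise.

\begin{thma}
Let $m=0$. For $q\in(0,\infty]$ and $h\in\Mpl$ put $\cN_0(q,h)=\|\kappa_{p,q}\,h/v\|_{p[q]}$ and, for $j=1,\dots,n$,
\begin{gather*}
\varphi_j(x)=\cN_{j-1}\big(q_j,k_j^0(x,\cdot)u_j\big),\qquad
\Phi_j(x)=\cN_{j-1}\big(q_j,k_j(x,\cdot)u_j\big),\\
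\cN_j(q,h)=\sum_{i=1}^j\Big(\cH_q^{\varepsilon_i}(\varphi_i,h\Phi_j)+\cH_q^{\varepsilon_i}(\Phi_i,h\Phi_j)\Big).
\end{gather*}
Then \eqref{main} holds with a finite constant if and only if $\cN_n(r,w)<\infty$, and its best constant satisfies $C\approx\cN_n(r,w)$. The equivalence constants depend only on $n$, $D$ and the exponents.
\end{thma}

If $n\ge1$ and all kernels are trivial, then $\varphi_i=\Phi_i$ and the theorem reads
\begin{equation}\label{nterms}
C\approx\sum_{i=1}^n\cH_r^{\varepsilon_i}(\Phi_i,w\Phi_n).
\end{equation}
Thus each operator contributes one classical Hardy condition. None of the $n$ terms can be omitted in general (Proposition~\ref{P:sharp}). For \eqref{source}, the four cases of \cite{GMPTU} become the single formula $C\approx\cH_r^+(\Phi_1,w\Phi_2)+\cH_r^-(\Phi_2,w\Phi_2)$.

For $m\ge1$ we need mixed norms. A \emph{scheme} $\cS=(A_1,\dots,A_N;e_0,\dots,e_N;\omega)$ consists of $N\ge0$ nondecreasing functions $A_i\colon I\to[-\infty,\infty]$, exponents $e_i\in(0,\infty]$ and a weight $\omega$. Put
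\[
\|g\|_{\cS}=\bigg\|\cdots\Big\|\,\big\|\omega(x)g(x)\,2^{-\sum_{i=1}^N|A_i(x)-\tau_i|}\big\|_{L^{e_N}(d\mu(x))}\Big\|_{L^{e_{N-1}}(d\tau_N)}\cdots\bigg\|_{L^{e_0}(d\tau_1)} .
\]
Each $\tau_i$ runs over $[-\infty,\infty]$, equipped with Lebesgue measure plus unit masses at $\pm\infty$. Throughout, $|\alpha-\beta|=0$ if $\alpha=\beta=\pm\infty$. For nondecreasing $A,B\colon I\to[-\infty,\infty]$ define a third nondecreasing function by
\[
(A\cw B)(x)=\int_0^{B(x)}\min\{1,|\gamma(\tau+1)-\gamma(\tau)|\}\,d\tau,\qquad
\gamma(\tau)=\sup\{A(y):B(y)\le\tau\},
\]
where $\sup\emptyset=-\infty$ and the integral is an oriented Lebesgue integral. Roughly speaking, $A\cw B$ advances by one unit each time both $A$ and $B$ have done so.

We use two operations on schemes. The first is
\[
\cS[q]=\big(A_1,\dots,A_N;\ e_0[q],\dots,e_N[q];\ \kappa_{e_N,q}/\omega\big).
\]
For the second, let $\Theta_1,\Theta_2\in\Mpl$ be monotone in the same direction, and let $B=(\pm\log_2\Theta_1)\cw(\pm\log_2\Theta_2)$, with the sign that makes both functions nondecreasing. For an exponent $e$ and a weight $\omega'$ put
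\[
\cS\langle\Theta_1,\Theta_2;e,\omega'\rangle=\big(A_1\cw B,\dots,A_N\cw B,B;\ e_0,\dots,e_N,e;\ \omega'\big).
\]
Finally, call $\rho\colon\Mpl\to[0,\infty]$ \emph{admissible} if it is positively homogeneous, $\rho(f)\le\rho(g)$ whenever $f\le g$ a.e., and $\rho(f_j)\uparrow\rho(f)$ whenever $f_j\uparrow f$.

\begin{thmb}
Let $m,n\ge0$, and let $\cS_0$ be the scheme with $N=0$, exponent $p$ and weight $v$. For $i=1,\dots,m$ put
\[
\psi_i(y)=\|l_i^0(\cdot,y)\|_{\cS_{i-1}},\qquad \Psi_i(y)=\|l_i(\cdot,y)\|_{\cS_{i-1}},\qquad
\cS_i=\cS_{i-1}\langle\psi_i,\Psi_i;p_i,v_i\Psi_i\rangle,
\]
and then for $j=1,\dots,n$ put
\begin{gather*}
\varphi_j(x)=\|k_j^0(x,\cdot)u_j\|_{\cS_{m+j-1}[q_j]},\qquad \Phi_j(x)=\|k_j(x,\cdot)u_j\|_{\cS_{m+j-1}[q_j]},\\
\cS_{m+j}=\cS_{m+j-1}\langle\varphi_j,\Phi_j;\infty,1/\Phi_j\rangle .
\end{gather*}
Then \eqref{main} holds with a finite constant if and only if $\|w\|_{\cS_{m+n}[r]}<\infty$, and its best constant satisfies
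\[
C\approx\|w\|_{\cS_{m+n}[r]} .
\]
Moreover, $\|v\,S_1\cdots S_mf\|_p\approx\|f\|_{\cS_m}$ for all $f\in\Mpl$, and for every admissible $\rho$,
\begin{equation}\label{optimal}
\sup_{\|vS_1\cdots S_mf\|_p\le1}\rho(T_n\cdots T_1f)\approx\sup_{\|h\|_{\cS_{m+n}}\le1}\rho(h).
\end{equation}
The equivalence constants depend only on $m$, $n$, $D$ and the exponents.
\end{thmb}

Formula \eqref{optimal} identifies the optimal target among all admissible functionals, not only among Lebesgue norms. In both theorems the criterion is obtained from the data by finitely many integrations and suprema, and it contains no discretizing sequence and no operator norm. We make no attempt to optimize the equivalence constants.

Section~\ref{S:discrete} develops the discretization and handles a single operator. Section~\ref{S:proofs} contains a discrete form of Theorem~A and the proofs of both theorems.

\section{Background discretization results}\label{S:discrete}

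Constants implicit in $\lesssim$ and $\approx$ depend only on the exponents, on $m,n,D$, and on the numbers $N$ and $L$ introduced below. We fix $\theta\in(0,1]$ not exceeding any exponent in use; note that $e[q]\ge q$. Every iterated Lebesgue quasinorm $\rho$, and in particular $\rho(f)=Tf(x)$ for an elementary $T$, is continuous along increasing sequences. By Minkowski's inequality it also satisfies
\begin{equation}\label{theta}
\rho(f)^\theta\le\sum_i\rho(f_i)^\theta\qquad\text{whenever}\qquad f^\theta\le\sum_if_i^\theta .
\end{equation}
We use this for finite sums without comment. Intervals may be single points. We need the following simple fact.
\begin{itemize}
\item[($*$)] In a family of pairwise disjoint intervals, at most two members meet a given interval without being contained in it.
\end{itemize}
Indeed, at most one member can protrude on each side.

\begin{defi}
A \emph{partition} is a countable partition of $I$ into nonempty intervals, called \emph{cells}. Given partitions $\bP=(P_1,\dots,P_N)$ and exponents $\be=(e_0,\dots,e_N)$, define the \emph{nested norm} by $\|g\|_{\bP,\be}=\|g\|_{e_0}$ if $N=0$, and otherwise by
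\[
\|g\|_{\bP,\be}=\big\|\big(\|g\chi_Q\|'\big)_{Q\in P_1}\big\|_{\ell^{e_0}},\qquad
\|\cdot\|'=\|\cdot\|_{(P_2,\dots,P_N),(e_1,\dots,e_N)} .
\]
Given a countable family of points $t_k\in I$ and numbers $a_k\in[0,\infty]$, define the \emph{skeleton} $[a_k]_k$ by the same recursion, starting from the $\ell^{e_N}$-quasinorm and with $(a_k\chi_Q(t_k))_k$ in place of $g\chi_Q$. A \emph{weighted nested norm} is a functional $X(f)=\|\omega f\|_{\bP,\be}$ with a weight $\omega$. Its skeleton is that of $(\bP,\be)$.
\end{defi}

\begin{defi}
A partition $R$ is an \emph{$L$-join} of a finite family of partitions if every cell of a member of the family meets at most $L$ cells of $R$, and every cell of $R$ is covered by at most $L$ cells taken from members of the family. Two partitions are \emph{$L$-equivalent} if every cell of either meets at most $L$ cells of the other.
\end{defi}

We omit $L$ when it is bounded in terms of the permitted parameters. Three facts follow directly from the definition. Two joins of the same family are equivalent. A join of joins is a join of the union of the families. A join remains a join if members of the family are replaced by equivalent partitions.

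For a monotone $A\colon I\to[-\infty,\infty]$, let $\cP(A)$ consist of the nonempty level sets of $\lfloor A\rfloor$, where $\lfloor\pm\infty\rfloor=\pm\infty$. For a monotone $\Theta\in\Mpl$ let $\cD(\Theta)=\cP(\log_2\Theta)$. The partitions $\cP(A)$ and $\cP(-A)$ are equivalent, and so are $\cD(\Theta)$ and $\cD(\Theta')$ if $\Theta\approx\Theta'$.

\begin{lem}\label{L:comp}
{\rm(a)} If $P_i$ and $P_i'$ are $L$-equivalent for $i=1,\dots,N$, then $\|g\|_{\bP,\be}\approx\|g\|_{\bP',\be}$.

{\rm(b)} If $R$ is an $L$-join of $P_1,\dots,P_N$ and $r\le s$, then $\|g\|_{R,(s,r)}\approx\sum_{i}\|g\|_{P_i,(s,r)}$.
\end{lem}

\begin{proof}
(a) For each cell of $P_i$, number the cells of $P_i'$ that meet it, and vice versa. If $x\in Q\cap Q'$ with $Q\in P_i$ and $Q'\in P_i'$, label $x$ by the number of $Q'$ in the list of $Q$ and the number of $Q$ in the list of $Q'$. Doing so for every $i$ splits $I$ into at most $L^{2N}$ Borel sets $E$ with constant labels. Two points of such a set lie in one cell of $P_i$ exactly when they lie in one cell of $P_i'$. Hence the two norms of $g\chi_E$ are equal, and (a) follows.

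(b) The common refinement of $P_i$ and $R$ is $L$-equivalent to $P_i$. Since $r\le s$, refining a partition does not increase the norm, so $\|g\|_{P_i,(s,r)}\lesssim\|g\|_{R,(s,r)}$ by (a). Conversely, each $Q\in R$ meets a cell $J$ of some $P_i$ with $\|g\chi_Q\|_r\lesssim\|g\chi_J\|_r$, and each $J$ is chosen for at most $L$ cells $Q$.
\end{proof}

Let $R$ be a partition and fix a point $t_Q$ in each $Q\in R$. For a partition $P$, let $P^R$ consist of the nonempty sets $\bigcup\{Q\in R:t_Q\in J\}$, $J\in P$. These sets are intervals. Given a nested norm and an exponent $e$, we take its skeleton at the points $t_Q$ and put
\begin{equation}\label{ext}
\langle g\rangle_{R,e}:=\big[\|g\chi_Q\|_e\big]_{Q\in R}=\|g\|_{(P_1^R,\dots,P_N^R,R),(e_0,\dots,e_N,e)} .
\end{equation}
The second equality is immediate from the definitions.

\begin{lem}\label{L:join}
{\rm(a)} $P^R$ is a $3$-join of $P$ and $R$.

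{\rm(b)} If $A$ and $B$ are nondecreasing, then $\cP(A\cw B)$ is a $5$-join of $\cP(A)$ and $\cP(B)$.
\end{lem}

\begin{proof}
(a) A cell of $R$ lies in one cell of $P^R$. By ($*$), a cell $J\in P$ meets at most three cells of $P^R$, and the cell of $P^R$ defined by $J$ is covered by $J$ and two cells of $R$.

(b) Let $G=A\cw B$ and $\eta(\tau)=\min\{1,|\gamma(\tau+1)-\gamma(\tau)|\}$. By monotonicity,
\begin{equation}\label{gamma}
A(z)\le\gamma(\tau)\ \text{ if }B(z)\le\tau,\qquad \gamma(\tau)\le A(z)\ \text{ if }\tau<B(z).
\end{equation}
For $y<x$, let $\Sigma_t(y,x)$ be the sum of $\eta(\tau)$ over $\tau\in(t+\Z)\cap(B(y),B(x))$. Then
\[
|G(x)-G(y)|=\int_{B(y)}^{B(x)}\eta=\int_0^1\Sigma_t(y,x)\,dt .
\]
If $x,y$ lie in one cell of $\cP(B)$, this is at most $1$. Suppose that they lie in one cell of $\cP(A)$. With at most one exception, the $\tau$ occurring in $\Sigma_t(y,x)$ satisfy $\tau+1<B(x)$, and hence $A(y)\le\gamma(\tau)\le\gamma(\tau+1)\le A(x)$. Telescoping gives $\Sigma_t(y,x)\le2$. So every cell of $\cP(A)$ or $\cP(B)$ meets at most three cells of $\cP(G)$.

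Now let $Q\in\cP(G)$. If $G$ is infinite on $Q$, then $Q$ lies in one cell of $\cP(B)$. Otherwise let $\beta=\inf_QB$. The points of $Q$ where $B\le\beta+1$ or $B=\infty$ lie in at most three cells of $\cP(B)$. Let $z<z'$ be two of the remaining points, and choose $y\in Q$ with $B(y)<B(z)-1$. Since $G(z')-G(y)<1$, there is $t$ with $\Sigma_t(y,z')<1$. This sum includes some $\tau_0\in[B(z)-1,B(z))$, some $\tau_1\in[B(z')-1,B(z'))$ and all points of $t+\Z$ between them, and none of its terms is truncated. By \eqref{gamma},
\[
|A(z')-A(z)|\le|\gamma(\tau_1+1)-\gamma(\tau_0)|<1 .
\]
So the remaining points lie in at most two cells of $\cP(A)$.
\end{proof}

The next lemma shows that a nested norm combines functions living on disjoint intervals in a way that depends only on their norms and their positions.

\begin{lem}\label{L:block}
Let $X$ be a weighted nested norm. Let $(J_k)$ be a countable family of intervals, each meeting at most $\nu$ members of the family, itself included, and let $t_k\in J_k$. Then, with constants independent of $\nu$,
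\begin{align}
\big[X(g\chi_{J_k})\big]_k&\lesssim\nu^{1/\theta}X(g)&&\text{for all $g\in\Mpl$,}\label{block1}\\
X\big(\sup\nolimits_kg_k\big)&\lesssim\nu^{1/\theta}\big[X(g_k)\big]_k&&\text{if each $g_k\in\Mpl$ vanishes off $J_k$.}\label{block2}
\end{align}
\end{lem}

\begin{proof}
We may assume that $\omega=1$. Greedy colouring splits the family into $\nu$ families of pairwise disjoint intervals. By \eqref{theta}, it therefore suffices to show that $X(g)\approx[X(g\chi_{J_k})]_k$ when the $J_k$ are disjoint and $g$ vanishes off their union. We use induction on $N$. For $N=0$ the two sides are equal.

Let $N\ge1$, and let $K_0$ be the set of those $k$ for which $J_k$ lies in a cell of $P_1$. Call two of the other indices adjacent if their intervals meet a common cell of $P_1$. By ($*$), $J_k$ meets at most two cells not contained in it, and each cell meets at most two intervals with index outside $K_0$. So each index has at most two neighbours, and the indices outside $K_0$ split into three sets $K_1,K_2,K_3$ without adjacent pairs. It suffices to treat the four sets separately.

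For $K_0$, apply the induction hypothesis to $\|\cdot\|'$ in each cell of $P_1$, noting that $X=\|\cdot\|'$ for functions vanishing off that cell. For each of $K_1,K_2,K_3$, no cell of $P_1$ meets two of the intervals, so both sides equal $\|(X(g\chi_{J_k}))_k\|_{\ell^{e_0}}$.
\end{proof}

\begin{lem}\label{L:holder}
Let $X(f)=\|\omega f\|_{\bP,\be}$, $q\in(0,\infty]$ and $h\in\Mpl$. Then
\[
\sup_{X(f)\le1}\|hf\|_q=\big\|\kappa_{e_N,q}\,h/\omega\big\|_{\bP,(e_0[q],\dots,e_N[q])} .
\]
\end{lem}

\begin{proof}
If $h>0$ on a non-null subset of $\{\omega=0\}$, both sides are infinite. Otherwise the sets $\{\omega=0\}$ and $\{\omega=\infty\}$ contribute to neither side, and a substitution reduces the claim to $\omega=1$.

Let $N=0$. For $q\le e_0$ the claim is H\"older's inequality and its converse. Let $q>e_0$. If $h>0$ on a non-null set free of atoms, then characteristic functions of small sets show that both sides are infinite. If not, the claim is the embedding $\ell^{e_0}\subset\ell^q$, which is sharp on single atoms.

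Let $N\ge1$, and put $M_Q=\sup_{\|f\|'\le1}\|hf\chi_Q\|_q$ for $Q\in P_1$. If some $M_Q$ is infinite, so is the supremum. Otherwise, since $f$ can be chosen independently on each cell, the supremum equals
\[
\sup\big\{\|(M_Qc_Q)\|_{\ell^q}:\|(c_Q)\|_{\ell^{e_0}}\le1\big\}=\|(M_Q)\|_{\ell^{e_0[q]}} .
\]
Induction on $N$ completes the proof.
\end{proof}

The following lemma provides the passage from discrete to integral conditions.

\begin{lem}\label{L:anti}
{\rm(a)} For every scheme, $\|g\|_\cS\approx\|\omega g\|_{(\cP(A_1),\dots,\cP(A_N)),(e_0,\dots,e_N)}$.

{\rm(b)} With $s=p[r]$, we have $\cH_r^\pm(\Theta,g)\approx\|g\|_{\cD(\Theta),(s,r)}$.
\end{lem}

\begin{proof}
(a) Replacing each factor $2^{-|A_i(x)-\tau_i|}$ by $\chi_{\{\lfloor\tau_i\rfloor=\lfloor A_i(x)\rfloor\}}$ turns $\|g\|_\cS$ into the nested norm. For $\alpha,\tau\in[-\infty,\infty]$,
\[
\tfrac12\chi_{\{\lfloor\tau\rfloor=\lfloor\alpha\rfloor\}}\le2^{-|\alpha-\tau|}\le\sup_{j\in\Z}2^{1-|j|}\chi_{\{\lfloor\tau+j\rfloor=\lfloor\alpha\rfloor\}} .
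\]
The claim follows from \eqref{theta} and the translation invariance of the measures $d\tau_i$.

(b) By symmetry we consider $\cH^+_r$. For $k\in\Z\cup\{\pm\infty\}$ let $J_k=\{\lfloor\log_2\Theta\rfloor=k\}$ and $c_k=\|g\chi_{J_k}\|_r$. Put
\[
\tilde c_k=2\Big(\sum_{j\ge0}2^{-j\theta}c_{k+j}^\theta\Big)^{1/\theta}\quad(k\in\Z),\qquad \tilde c_{\pm\infty}=c_{\pm\infty}.
\]
Then $c_k\le\tilde c_k$ and $\|\tilde c\|_{\ell^s}\lesssim\|c\|_{\ell^s}$, and
\[
\tfrac12\|g\chi_{J_k\cap[x,b)}\|_r\le U(x)\le\tilde c_k,\qquad x\in J_k .
\]
This settles the case $p\le r$, in which $s=\infty$. If $r<p$, it gives $\int_{J_k}U^{s-r}g^r\,d\mu\le\tilde c_k^{\,s}$. For the lower bound we may assume that $d\sigma=g^rd\mu$ is finite, by approximating $g$ from below. The function $F(x)=\sigma(J_k\cap[x,b))$ satisfies $\sigma(J_k\cap\{F\le t\})\le t$ for all $t\ge0$. Hence
\[
\int_{J_k}U^{s-r}\,d\sigma\gtrsim\int_{J_k}F^{\frac sr-1}\,d\sigma\ge\int_0^{\sigma(J_k)}t^{\frac sr-1}\,dt=\frac rs\,c_k^s .\qedhere
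\]
\end{proof}

\begin{lem}\label{L:growth}
Let $\Theta_1,\Theta_2\in\Mpl$ be monotone, both nondecreasing in the direction from $y$ to $x$. Let $R$ be an $L$-join of $\cD(\Theta_1)$ and $\cD(\Theta_2)$, and let $\delta=2^{-1/(2L)}$. If the closed segment between $y$ and $x$ meets more than $d$ cells of $R$, then it contains a point $z$ such that
\[
\Theta_i(y)\le4\delta^d\,\Theta_i(z)\quad\text{and}\quad\Theta_i(z)\le4\delta^d\,\Theta_i(x),\qquad i=1,2 .
\]
\end{lem}

\begin{proof}
Choose $d+1$ points of the segment in distinct cells, and let $z$ be a middle one. The segment between $y$ and $z$ meets at least $d/2$ cells of $R$, and hence at least $d/(2L)$ cells of $\cD(\Theta_i)$. Thus $\Theta_i(y)\le2^{2-d/(2L)}\Theta_i(z)$; this is trivial if $\Theta_i(y)=0$ or $\Theta_i(z)=\infty$. The same argument applies to $z$ and $x$.
\end{proof}

For $Q\in R$ and an integer $d\ge0$, let $Q^{(d)}$ be the set of those $y$ for which the closed segment between $y$ and $t_Q$ meets at most $d+1$ cells of $R$. Put $Q^{(-1)}=\emptyset$. The interval $Q^{(d)}$ consists of $Q$ and at most $d$ cells on either side of it. Therefore Lemma~\ref{L:block} applies to the family $(Q^{(d)})_{Q\in R}$ and the points $t_Q$, with $\nu=4d+1$.

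We now come to the two main steps. In both, $X$ is a weighted nested norm, the functional \eqref{ext} is formed with its skeleton, and $\delta$ is as in Lemma~\ref{L:growth}. Both statements are invariant under reflection of $I$, so we prove them for operators of Hardy type. The first describes the optimal domain.

\begin{prop}\label{P:domain}
Let $S$ be an elementary operator with data $(q,u,k)$. Put $\psi(y)=X(k^0(\cdot,y))$ and $\Psi(y)=X(k(\cdot,y))$, and let $R$ be an $L$-join of $\cD(\psi)$ and $\cD(\Psi)$. Then
\[
X(Sf)\approx\langle\Psi uf\rangle_{R,q},\qquad f\in\Mpl .
\]
\end{prop}

\begin{proof}
We may assume that $u=1$. The functions $\psi$ and $\Psi$ are nonincreasing. Put $G_Q=S(f\chi_Q)$ and $b_Q=X(G_Q)$ for $Q\in R$.

\emph{Step 1: $b_Q\approx\|\Psi f\chi_Q\|_q$.} The cell $Q$ is covered by $L$ cells of $\cD(\psi)$ and $\cD(\Psi)$. By monotone convergence it thus suffices to prove $X(Sg)\approx\|\Psi g\|_q$ when $g$ vanishes off a segment $[y_0,y_1]$ contained in one such cell $J$.

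If $J\in\cD(\Psi)$, this follows from $\Psi(y_0)\le2\Psi(y_1)$ and
\[
\|g\|_q\,k(\cdot,y_1)\le Sg\le\|g\|_q\,k(\cdot,y_0).
\]
If $J\in\cD(\psi)$, then $\psi(y_0)\le2\psi(y_1)$. For $t\in[y_0,y_1]$ and $x\in I$, \eqref{oin} gives
\[
k(x,y_1)+k(y_1,t)\chi_{[y_1,b)}(x)\lesssim k(x,t)\lesssim k(x,y_1)+k(y_1,t)\chi_{[y_0,b)}(x).
\]
Applying $X$ in the variable $x$, we get $\Psi(t)\approx\Psi(y_1)+k(y_1,t)\psi(y_1)$. If instead we multiply by $g(t)$, take $\|\cdot\|_q$ in $t$ and then apply $X$, we get
\[
X(Sg)\approx\Psi(y_1)\|g\|_q+\psi(y_1)\|k(y_1,\cdot)g\|_q\approx\|\Psi g\|_q .
\]

\emph{Step 2: $X(G_Q\chi_{I\setminus Q^{(d)}})\lesssim\delta^db_Q$.} The function $G_Q$ vanishes to the left of $Q$. By monotone convergence it suffices to estimate $X(\chi_{[x,b)}Sg)$, where $x$ lies to the right of $Q^{(d)}$ and $g=f\chi_{Q\cap(a,y]}$ with $y\in Q$. Lemma~\ref{L:growth} gives $z\in[y,x]$ with $\Psi(z)\lesssim\delta^d\Psi(y)$ and $\psi(x)\lesssim\delta^d\psi(z)$. By \eqref{oin}, $Sg\lesssim\|g\|_q\,k(\cdot,z)+Sg(z)$ on $[x,b)$. Hence
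\[
X(\chi_{[x,b)}Sg)\lesssim\|g\|_q\Psi(z)+Sg(z)\psi(x)\lesssim\delta^d\big(\|g\|_q\Psi(y)+Sg(z)\psi(z)\big).
\]
Both terms in the last bracket are at most $X(Sg)\le b_Q$, because $Sg\ge\|g\|_q\,k(\cdot,y)$ and $Sg\ge Sg(z)\chi_{[z,b)}$.

\emph{Step 3: $X(Sf)\approx[b_Q]_Q$.} If some $b_Q$ is infinite, so are both sides. Assume that all are finite. Let $G_{Q,d}=G_Q\chi_{Q^{(d)}\setminus Q^{(d-1)}}$, and let $G_{Q,\infty}$ be the part of $G_Q$ outside $\bigcup_dQ^{(d)}$. By Step~2, $X(G_{Q,d})\lesssim\delta^db_Q$ and $X(G_{Q,\infty})=0$. The function $G_{Q,d}$ lives on the $d$-th cell to the right of $Q$, if there is one, so for fixed $d$ these functions have disjoint supports. Therefore
\[
(Sf)^\theta\le\sum_QG_Q^\theta=\sum_{d\ge0}\big(\sup\nolimits_QG_{Q,d}\big)^\theta+\sum_QG_{Q,\infty}^\theta .
\]
By \eqref{theta} and \eqref{block2},
\[
X(Sf)^\theta\lesssim\sum_{d\ge0}(4d+1)\delta^{d\theta}\,[b_Q]_Q^\theta\lesssim[b_Q]_Q^\theta .
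\]
Conversely, by Step~2 there is $d_0\lesssim1$ such that $X(G_Q\chi_{I\setminus Q^{(d_0)}})^\theta\le\frac12b_Q^\theta$ for all $Q$. Since $G_Q\le Sf$, it follows that $b_Q\lesssim X(\chi_{Q^{(d_0)}}Sf)$. Now \eqref{block1} gives $[b_Q]_Q\lesssim X(Sf)$.

Steps 1 and 3 together prove the proposition.
\end{proof}

The second step describes the optimal range. We write $T^0$ for the operator obtained from $T$ on replacing its kernel by the trivial one.

\begin{prop}\label{P:range}
Let $T$ be an elementary operator with data $(q,u,k)$. Put
\[
\varphi(x)=\sup_{X(f)\le1}T^0f(x),\qquad\Phi(x)=\sup_{X(f)\le1}Tf(x).
\]
Let $R$ be an $L$-join of $\cD(\varphi)$ and $\cD(\Phi)$, and let $Y(h)=\langle h/\Phi\rangle_{R,\infty}$. Then, for every admissible $\rho$ and with constants independent of $\rho$,
\[
\sup_{X(f)\le1}\rho(Tf)\approx\sup_{Y(h)\le1}\rho(h).
\]
\end{prop}

\begin{proof}
The functions $Tf$, $\varphi$ and $\Phi$ are nondecreasing. Let $Z=\{\Phi=\infty\}$. For $z\le x$, \eqref{oin} gives
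\begin{equation}\label{Tsplit}
k(x,z)\,T^0f(z)\le Tf(x)\lesssim Tf(z)+k(x,z)\,T^0f(x),
\end{equation}
and consequently
\begin{equation}\label{Phisplit}
k(x,z)\,\varphi(z)\le\Phi(x)\lesssim\Phi(z)+k(x,z)\,\varphi(x).
\end{equation}

\emph{Step 1: if $x\in Q\in R$, $X(f)\le1$ and $f=0$ on $Q^{(d)}$, then $Tf(x)\lesssim\delta^d\Phi(x)$.} Only the part of $f$ to the left of $Q^{(d)}$ affects $Tf(x)$. By monotone convergence we may thus assume that $f$ vanishes off $(a,y]$ for some $y$ to the left of $Q^{(d)}$. Then $T^0f(x)=T^0f(y)\le\varphi(y)$. With $z$ from Lemma~\ref{L:growth}, \eqref{Tsplit} and \eqref{Phisplit} give
\[
Tf(x)\lesssim\Phi(z)+k(x,z)\varphi(y)\lesssim\delta^d\big(\Phi(x)+k(x,z)\varphi(z)\big)\lesssim\delta^d\Phi(x).
\]

\emph{Step 2: the upper estimate.} Let $X(f)\le1$ and $x\in Q\setminus Z$. Split $f$ into its parts on the sets $Q^{(d)}\setminus Q^{(d-1)}$, $d\ge0$, and a remainder. The remainder vanishes on every $Q^{(d)}$, so it contributes nothing at $x$ by Step~1. Using the definition of $\Phi$ for $d=0$, Step~1 for $d\ge1$, and homogeneity, we get
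\[
\Big(\frac{Tf(x)}{\Phi(x)}\Big)^\theta\lesssim\sum_{d\ge0}\delta^{d\theta}X(f\chi_{Q^{(d)}})^\theta .
\]
This holds on all of $Q$, since the left-hand side is zero wherever $\Phi$ is $0$ or $\infty$. By \eqref{theta} and \eqref{block1}, $Y(Tf)^\theta\lesssim\sum_d(4d+1)\delta^{d\theta}\lesssim1$. The inequality $\lesssim$ follows.

\emph{Step 3: if $J$ is a cell of $\cD(\varphi)$ or $\cD(\Phi)$ and $y\in J\setminus Z$, then there is $f$ with $X(f)\lesssim1$ and $Tf\ge\Phi$ on $E=(J\setminus Z)\cap[y,b)$.} For $x\in E$ we have
\[
\Phi(x)\lesssim\Phi(y)+k(x,y)\varphi(y).
\]
This is clear if $J\in\cD(\Phi)$, and follows from \eqref{Phisplit} if $J\in\cD(\varphi)$. Choose $f_1,f_2$ with $X(f_i)\le1$, $Tf_1(y)\ge\Phi(y)/2$ and $T^0f_2(y)\ge\varphi(y)/2$. If $\varphi(y)=\infty$, take $f_2=0$ instead; in that case \eqref{Phisplit} forces $k(x,y)=0$ for $x\in E$. By \eqref{Tsplit}, a constant multiple of $\max\{f_1,f_2\}$ has the required properties.

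\emph{Step 4: the lower estimate.} For $Q\in R$, the set $Q\setminus Z$ is a union of at most $L$ intervals, each lying in a cell of $\cD(\varphi)$ or $\cD(\Phi)$. Apply Step~3 to each of them, with $y$ equal to, or decreasing to, its left end. We obtain sets $E_{Q,j}\uparrow Q\setminus Z$ and functions $f_{Q,j}$ such that
\[
X(f_{Q,j})\lesssim1,\qquad (Tf_{Q,j})^\theta\ge2\Phi^\theta\ \text{ on }E_{Q,j}.
\]
By Step~1 there is $d_0\lesssim1$ such that $T(f_{Q,j}\chi_{I\setminus Q^{(d_0)}})\le\Phi$ on $Q$ for all $Q$ and $j$. As $\Phi$ is finite on $E_{Q,j}$, the functions $g_{Q,j}=f_{Q,j}\chi_{Q^{(d_0)}}$ satisfy $Tg_{Q,j}\ge\Phi$ there. If $Z\neq\emptyset$, choose $y_j\in Z$ with $[y_j,b)\uparrow Z$, and $g_j$ with $X(g_j)\le1$ and $Tg_j(y_j)\ge j$. Otherwise let $g_j=0$.

Now let $Y(h)\le1$ and $a_Q=\|\chi_Qh/\Phi\|_\infty$. Then $[a_Q]_Q\le1$, and $h\le a_Q\Phi$ a.e.\ on $Q\setminus Z$. Put
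\[
F_j=\max\big\{g_j,\ \sup\nolimits_Qa_Qg_{Q,j}\big\}.
\]
Then $X(F_j)\lesssim1$ by \eqref{block2}, and $\liminf_jTF_j\ge h$ a.e. Since $\rho$ is admissible,
\[
\rho(h)\le\lim_j\rho\big(\inf\nolimits_{i\ge j}TF_i\big)\le\sup_j\rho(TF_j)\lesssim\sup_{X(f)\le1}\rho(Tf).\qedhere
\]
\end{proof}

\section{Proofs}\label{S:proofs}

We first prove a discrete criterion for $m=0$. It shows that the best constant is determined by the pointwise bounds
\[
\varphi_j^*(x)=\sup_{\|vf\|_p\le1}T_j^0T_{j-1}\cdots T_1f(x),\qquad
\Phi_j^*(x)=\sup_{\|vf\|_p\le1}T_jT_{j-1}\cdots T_1f(x).
\]

\begin{thm}\label{T:disc}
Let $m=0$, $n\ge1$ and $s=p[r]$. The best constant in \eqref{main} satisfies
\[
C\approx\sum_{i=1}^n\Big(\|w\Phi_n^*\|_{\cD(\varphi_i^*),(s,r)}+\|w\Phi_n^*\|_{\cD(\Phi_i^*),(s,r)}\Big).
\]
\end{thm}

\begin{proof}
Let $X_0(f)=\|vf\|_p$. We claim that for each $j=1,\dots,n$ there is a join $R_j$ of the partitions $\cD(\varphi_i^*)$, $\cD(\Phi_i^*)$, $i\le j$, such that $X_j(h)=\|h/\Phi_j^*\|_{R_j,(p,\infty)}$ satisfies
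\begin{equation}\label{ind}
\sup_{X_0(f)\le1}\rho(T_j\cdots T_1f)\approx\sup_{X_j(h)\le1}\rho(h)\qquad\text{for every admissible $\rho$.}
\end{equation}
Formula \eqref{ind} is trivial for $j=0$. Assume it for $j-1$. Taking $\rho(h)=T_j^0h(x)$ and $\rho(h)=T_jh(x)$, we see that the functions $\varphi,\Phi$ of Proposition~\ref{P:range}, formed for $X_{j-1}$ and $T_j$, are equivalent to $\varphi_j^*,\Phi_j^*$. Let $R$ be a $3$-join of $\cD(\varphi_j^*)$ and $\cD(\Phi_j^*)$, which exists by Lemma~\ref{L:join}(a). It is also a join of $\cD(\varphi)$ and $\cD(\Phi)$. Since $\rho\circ T_j$ is admissible, the induction hypothesis and Proposition~\ref{P:range} give \eqref{ind} with $\langle h/\Phi_j^*\rangle_{R,\infty}$ in place of $X_j(h)$.

For $j=1$ this is the claim, with $R_1=R$. For $j\ge2$, \eqref{ext} gives
\[
\langle g\rangle_{R,\infty}=\|g\|_{(R_{j-1}^R,R),(p,\infty,\infty)}=\|g\|_{R_{j-1}^R,(p,\infty)},
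\]
and $R_j=R_{j-1}^R$ is a join of $R_{j-1}$ and $R$ by Lemma~\ref{L:join}(a). The claim is proved.

Finally take $j=n$ and $\rho(h)=\|wh\|_r$. Since $\infty[r]=r$, Lemma~\ref{L:holder} yields $C\approx\|w\Phi_n^*\|_{R_n,(s,r)}$. It remains to apply Lemma~\ref{L:comp}(b).
\end{proof}

\begin{proof}[Proof of Theorem A]
Each $\cN_j(q,\cdot)$ is monotone. Hence $\varphi_j$ and $\Phi_j$ are nondecreasing if $\varepsilon_j=+$ and nonincreasing if $\varepsilon_j=-$, and the recursion is well defined. We argue by induction on $n$. The case $n=0$ is Lemma~\ref{L:holder}.

Let $1\le j\le n$. The number $\Phi_j^*(x)$ is the best constant in \eqref{main} for the operators $T_1,\dots,T_{j-1}$, with $(r,w)$ replaced by $(q_j,k_j(x,\cdot)u_j)$. By the induction hypothesis, $\Phi_j^*\approx\Phi_j$ uniformly in $x$, and likewise $\varphi_j^*\approx\varphi_j$. By Lemma~\ref{L:comp}(a) we may therefore drop the asterisks in Theorem~\ref{T:disc}. Lemma~\ref{L:anti}(b) shows that the resulting sum is equivalent to $\cN_n(r,w)$.
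\end{proof}

\begin{proof}[Proof of Theorem B]
By \eqref{oin}, the two functions in each pair $\psi_i,\Psi_i$ and $\varphi_j,\Phi_j$ are monotone in the same direction, so the schemes are well defined. Let $X_\lambda$, $0\le\lambda\le m+n$, be the weighted nested norm that Lemma~\ref{L:anti}(a) associates with $\cS_\lambda$. That lemma and Lemma~\ref{L:holder} give
\begin{equation}\label{XS}
X_\lambda(g)\approx\|g\|_{\cS_\lambda},\qquad\sup_{X_\lambda(f)\le1}\|hf\|_q\approx\|h\|_{\cS_\lambda[q]} .
\end{equation}

Consider one step $\cS_{\lambda+1}=\cS_\lambda\langle\Theta_1,\Theta_2;e,\omega'\rangle$, with $A_i$ and $B$ as in the definition of this operation, and let $R=\cP(B)$. By Lemma~\ref{L:join}(b), $R$ is a join of $\cD(\Theta_1)$ and $\cD(\Theta_2)$. It remains a join if $\Theta_1,\Theta_2$ are replaced by equivalent monotone functions. By Lemma~\ref{L:join}, both $\cP(A_i)^R$ and $\cP(A_i\cw B)$ are joins of $\cP(A_i)$ and $R$, so they are equivalent. Hence \eqref{ext} and Lemma~\ref{L:comp}(a) give
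\begin{equation}\label{step}
X_{\lambda+1}(g)\approx\langle\omega'g\rangle_{R,e},
\end{equation}
where the right-hand side is formed with the skeleton of $X_\lambda$.

Let $1\le i\le m$. By \eqref{XS}, the functions $\psi,\Psi$ of Proposition~\ref{P:domain}, formed for $X_{i-1}$ and $S_i$, are equivalent to $\psi_i,\Psi_i$. That proposition and \eqref{step} yield $X_{i-1}(S_if)\approx X_i(f)$. Therefore
\[
\|v\,S_1\cdots S_mf\|_p\approx X_m(f)\approx\|f\|_{\cS_m}.
\]

Let $1\le j\le n$. By \eqref{XS}, the functions $\varphi,\Phi$ of Proposition~\ref{P:range}, formed for $X_{m+j-1}$ and $T_j$, are equivalent to $\varphi_j,\Phi_j$. That proposition and \eqref{step} yield
\[
\sup_{X_{m+j-1}(f)\le1}\rho'(T_jf)\approx\sup_{X_{m+j}(h)\le1}\rho'(h)
\]
for every admissible $\rho'$. Using this with $\rho'=\rho\circ T_n\circ\dots\circ T_{j+1}$ for $j=1,\dots,n$, we obtain \eqref{optimal}. Finally, the choice $\rho(h)=\|wh\|_r$ and \eqref{XS} give $C\approx\|w\|_{\cS_{m+n}[r]}$.
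\end{proof}

We close by showing that all terms in \eqref{nterms} are needed.

\begin{prop}\label{P:sharp}
Let $I=\mathbb R$ with Lebesgue measure, let $m=0$, and let all kernels be trivial. Fix any types $\varepsilon_1,\dots,\varepsilon_n$ and any exponents with $q_1\le p<\infty$ and $r<\infty$. For each $j\le n$ there are weights for which the $j$-th term in \eqref{nterms} is infinite and all the others are finite.
\end{prop}

\begin{proof}
Let $v=\Phi_0=1$, and define the weights successively by $u_i(x)\Phi_{i-1}(x)=2^{\varepsilon_ix}$ for $i\ne j$ and $u_j(x)\Phi_{j-1}(x)=2^{-|x|}$. Then
\[
\Phi_i(x)\approx2^{\varepsilon_ix}\quad(i\ne j),\qquad\Phi_j(x)\approx\min\{1,2^{\varepsilon_jx}\}.
\]
For $\Phi_1$ this is a direct computation. In particular, each unit interval meets boundedly many cells of $\cD(\Phi_1)$. For $i\ge2$, Lemma~\ref{L:anti}(b) therefore gives
\[
\sup_{k\in\Z}\|h\Phi_{i-1}\chi_{[k,k+1)}\|_{q_i}\lesssim\cN_{i-1}(q_i,h)\lesssim\|h\Phi_{i-1}\|_{q_i},
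\]
and both bounds have the stated size when $h=k_i^0(x,\cdot)u_i$.

Now let $w(x)\Phi_n(x)=(1+|x|)^{-1/r}$. For $i\ne j$, Lemmas~\ref{L:anti}(b) and~\ref{L:comp}(a) show that the $i$-th term is equivalent to $\|((1+|k|)^{-1/r})_{k\in\Z}\|_{\ell^{p[r]}}$. This is finite because $p[r]>r$. The $j$-th term is infinite because one cell of $\cD(\Phi_j)$ is a half-line.
\end{proof}

\end{document}
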